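\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of robust mixing in symplectic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nassiri and Pujals constructed large robustly mixing sets for symplectic diffeomorphisms near the product of a basic set with a dominated map that has a weakly hyperbolic periodic point. We give a short proof of their theorem, in every $C^r$ topology, $1\le r\le\infty$. Mixing is deduced from two open conditions on the strong holonomies and from Poincar\'e recurrence in a single fibre. The proof also shows that the whole continuation of the product set is topologically mixing.

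\medskip
\noindent{\scshape R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Nassiri et Pujals sur les grands ensembles robustement m\'elangeants en dynamique symplectique. Elle montre de plus que toute la continuation de l'ensemble produit est topologiquement m\'elangeante.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A smooth symplectic diffeomorphism close to a non-degenerate integrable one preserves a family of tori of large measure. In dimension four or more these tori do not separate the phase space, and one would like to know how freely the other orbits move. Nassiri and Pujals \cite{NP} approached this question through robust transitivity. They adapted the blenders of Bonatti and D\'iaz \cite{BD} to symplectic maps, and obtained large robustly mixing sets near certain direct products.

Two later works are close to theirs. Barrientos and Raibekas \cite{BR} take the identity as second factor, and obtain a transitive lamination that persists under $C^2$ perturbations. Paradela \cite{Pa} obtains mixing laminations for typical real-analytic unfoldings. He assumes that the second factor has a non-degenerate elliptic point, together with domination and pinching conditions that depend on the dimension. Neither result covers the hypotheses of \cite[Theorem A]{NP}, and we know of no proof of that theorem other than the original one.

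Here we give a short proof. It uses classical hyperbolic theory and the persistence of normally hyperbolic laminations. It uses none of the lemmas of \cite{NP}, \cite{BR} or \cite{Pa}.

\subsection{Preliminaries and definitions}
We keep the terminology of \cite{NP}. Let $\La$ be a hyperbolic set of $f_1$. A diffeomorphism $f_2$ of $N$ is \emph{dominated} by $f_1|_\La$ when $\La\times N$ is partially hyperbolic for $f_1\times f_2$ with centre bundle $TN$. A hyperbolic periodic point $q$ of $f_2$, of period $m$, is \emph{$\delta$-weak} when the singular values of $Df_2^m|_{E^u_q}$ and of $Df_2^{-m}|_{E^s_q}$ lie in $(1,(1-\delta)^{-1})$. We write $P_G$ for the continuation of a hyperbolic periodic point $P$, and $H(P_G;G)$ for its homoclinic class. A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set.

\begin{definition}[{\cite[\S1.1]{NP}}]\label{def}
A set $Y$ is \emph{topologically mixing} for $G$ if, whenever two open subsets $U_1,U_2$ of the manifold meet $Y$, the set $G^j(U_1)$ meets $U_2$ for all large $j$. It is \emph{strictly} topologically mixing if $G^j(U_1\cap Y)$ meets $U_2\cap Y$ for all large $j$. A compact set $Y$ is \emph{robustly} (strictly) topologically mixing if there is a Hausdorff continuous family $G'\mapsto Y_{G'}$, defined near $G$ and with $Y_G=Y$, such that each $Y_{G'}$ is (strictly) topologically mixing for $G'$.
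\end{definition}

We make explicit three conventions that are tacit in \cite{NP}. Manifolds are connected and have no boundary. The open set $V$ below is an isolating neighbourhood, so $\overline V$ is compact and has the same maximal invariant set as $V$. The space $\Diff^r_\omega(M\times N)$ is locally connected. For compact $M$ this last property is Weinstein's theorem \cite{W}. For non-compact $M$ it is a requirement on the uniform $C^r$ topology, and it is used only for the word ``connected'' in Theorem \ref{A}.

\subsection{Robustly mixing sets}
Put $\Delta_G=\bigcap_{j\in\ZZ}G^j(V\times N)$. We call the points of $\Delta_G$ \emph{internal}.

\begin{maintheorem}[Nassiri--Pujals]\label{A}
Let $1\le r\le\infty$, and let $f_1$, $f_2$ be $C^r$ symplectic diffeomorphisms of manifolds $M$, $N$, with $N$ compact. Assume that

{\rm(a)} $\La=\bigcap_{j\in\ZZ}f_1^j(V)$ is a non-trivial topologically mixing basic set,

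{\rm(b)} $f_1|_\La$ dominates $f_2$,

{\rm(c)} $f_2$ has a $\delta$-weak periodic point, where $\delta=\delta(f_1,\La,\dim N)>0$ is small.

\noindent Put $F=f_1\times f_2$ and $\Gamma=\La\times N$. Then one can find a periodic point $P\in\Gamma$ of $F$ and a connected open set $\cU\subset\Diff^r_\omega(M\times N)$ with the following properties.
\begin{enumerate}
\item $F$ belongs to the $C^r$ closure of $\cU$.
\item For $G\in\cU$, the set $\Gamma_G=H(P_G;G)\cap\Delta_G$
\begin{itemize}
\item[(2.1)] is partially hyperbolic and robustly topologically mixing;
\item[(2.2)] converges to $\Gamma$ in the Hausdorff topology as $G\to F$.
\end{itemize}
\end{enumerate}
\end{maintheorem}

The proof gives more. Let $\Gamma'_G$ be the relative homoclinic class, that is, the closure of the set of internal transverse homoclinic points of the orbit of $P_G$. Thus $\Gamma'_G\subset\Gamma_G\subset\Delta_G$.

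\begin{maintheorem}\label{B}
In Theorem \ref{A} one can choose $\cU$ so that, for every $G\in\cU$,
\begin{enumerate}
\item the whole set $\Delta_G$, which is homeomorphic to $\La\times N$ and projects onto $N$, is robustly strictly topologically mixing;
\item $\Gamma'_G$ is strictly topologically mixing, and converges to $\Gamma$ as $G\to F$.
\end{enumerate}
\end{maintheorem}

In \cite[Theorem B]{NP}, a robustly transitive set projecting onto $N$ is obtained when $f_2$ is integrable. By item (1), hypotheses (a)--(c) already suffice.

\subsection{The ingredients and their origin}
The plan of combining a local blender with global transport by recurrent maps is that of \cite{NP}. So is the use of translations to cover a ball. Both halves of the plan become shorter here.

We construct no geometric model of a blender. The set $\La\times\{q\}$ is already a basic set for a power of $F$, so its continuation only needs a covering property. This is exploited by the usual argument of nested compact sets (compare \cite{BD,BBD}). The idea of perturbing a given horseshoe into a blender also appears in \cite{ACW}. The well-distributed fixed points, the four cone fields and the successive blender models of \cite[\S\S2.1 and 3]{NP} are not needed.

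For transport, the integrable systems and chains of tori of \cite[\S2.2]{NP} are replaced by small flows of spanning vector fields. Transport by maps close to the identity is used in \cite{BR}. In \cite{Pa} it is combined with the scattering maps of \cite{DLS} to reach a blender, and our condition (T) below is a soft version of the reachability property used there. We deal with the inner dynamics by Brin's recurrence argument \cite{Br}; see \cite{GT,GLS} for recurrence combined with scattering maps. We use only the continuity of holonomies, so no bunching condition or H\"older estimate enters.

Finally, (2.2) asks for \emph{transverse} homoclinic points, although the centre bundle need not have a dominated splitting. We obtain them from finitely many symplectic shears.

\subsection{Heuristic model}
Think of a skew product over a shift whose fibre maps are $g_0,\dots,g_d$. To move along a strong unstable leaf is to choose the future symbols. Suppose that a generic point of $N$ can be steered into a small ball $B$ around $q$, and then kept there forever. Then the stable set of the basic set near $\La\times\{q\}$ is dense. The same holds for its unstable set, and the inclination lemma gives mixing.

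Section \ref{sec ifs} constructs the maps $g_i$, and Section \ref{sec pert} realizes them by an arc $F_t$ starting at $F$. Section \ref{sec par} studies this arc and the maps near it. Theorems \ref{A} and \ref{B} are deduced in Section \ref{sec main}, and Section \ref{sec rem} contains some remarks.

\section{An iterated function system}\label{sec ifs}

Let $\dim N=2k$. Let $T$ be a $C^1$ symplectic diffeomorphism of $N$ with a fixed point $q$. Assume that, in Darboux coordinates $y=(u,s)\in\RR^k\times\RR^k$ centred at $q$,
\begin{equation}\label{weak}
DT(0)=\begin{pmatrix}A&0\\0&(A^{\top})^{-1}\end{pmatrix},
\qquad\text{with all singular values of $A$ in }(1,2].
\end{equation}

\begin{proposition}\label{ifs}
There are an integer $d$ depending only on $k$, smooth functions $H_1,\dots,H_d$ on $N$, and continuous functions $a_i(t)=O(t)$ and $\rho(t)\in(0,t]$ of a small parameter $t>0$, with the following properties. Let $\phi_0=\id$, let $\phi_i$ be the time one map of the Hamiltonian $a_i(t)H_i$, and put
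\[
g_i=T\circ\phi_i,\qquad B=\{|y|<\rho(t)\}.
\]
\begin{enumerate}
\item Each point of $\overline B$ is sent into $B$ by some $g_i$, and also by some $g_i^{-1}$.
\item Let $y\in B$ and let $L\subset T_yN$ be an isotropic subspace. Along some infinite sequence of maps $g_i$, the orbit of $y$ eventually stays in $B$ and no non-zero vector of $L$ stays bounded.
\item Each point of $N$ is sent into $B$ by a word in the $\phi_i$, and also by a word in the $\phi_i^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $\phi_1,\dots,\phi_d$ form three families. They involve two numbers $\rho,\tau\in(0,t]$, which will be chosen in this order.
\begin{itemize}
\item[-] \emph{Translations.} Fix a finite set $Q\subset\RR^{2k}$ such that each point of norm at most $6$ is within $1/4$ of $Q$. For $v\in Q$, take the time $\rho$ map of a Hamiltonian whose vector field equals $v$ near $0$.
\item[-] \emph{Shears.} For $j=1,\dots,k$, take the time $jt$ map of a Hamiltonian whose flow near $0$ is $S_\theta(u,s)=(u+\theta s,s)$.
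\item[-] \emph{Flows.} The components of a Whitney immersion $N\to\RR^{4k}$ have Hamiltonian vector fields that span every tangent space of $N$. Take their time $\tau$ and time $-\tau$ maps.
\end{itemize}
Thus $d=\#Q+9k$.

(1) Near $0$ we have $|T^{\pm1}y|\le3|y|$. If $|y|\le6\rho$, one of the translations $\phi_i$ satisfies
\begin{equation}\label{cover}
|\phi_i(y)|\le\rho/4,\qquad\text{and hence}\qquad g_i(y)\in B.
\end{equation}
If $|y|\le\rho$, then $|T^{-1}y|\le3\rho$, so $|\phi_i^{-1}T^{-1}y|\le\rho/4$ for one of the translations.

(2) Enlarging $L$, we may assume that it is Lagrangian. It is then spanned by the columns of a matrix $\binom XY$ of rank $k$, with $X^\top Y$ symmetric. The matrix
\[
(X+\mathrm iY)^*(X+\mathrm iY)=X^\top X+Y^\top Y
\]
is positive definite. So $\det(X+\theta Y)$ is a non-zero polynomial in $\theta$ of degree at most $k$, and it cannot vanish at all of $0,t,\dots,kt$. In other words, one of the spaces $S_{jt}L$, $0\le j\le k$, is transverse to $\{u=0\}$. The Lagrangian Grassmannian is compact, so there is a constant $C$, locally uniform in $t>0$, such that for every $L$ one of these spaces lies in the cone $\{|s|\le C|u|\}$.

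By \eqref{weak}, $DT(0)$ maps this cone strictly into itself and expands $|u|$ by a factor greater than one. Take $\rho$ so small that the same holds on the cone, uniformly, for all $DT(y)$ with $|y|\le2\rho$. Given $y\in B$ and $L$, first apply $T\circ S_{jt}$, with $j$ as above. Here $|S_{jt}y|\le2\rho$, so the image has norm at most $6\rho$. From then on use the maps given by \eqref{cover}. The derivative of a translation is the identity, so every non-zero vector of $L$ grows exponentially.

(3) The group generated by the flows of the spanning vector fields has open orbits. Since $N$ is connected, it acts transitively. Thus each $y\in N$ is sent into $B$ by a finite composition of these flows. This remains true if $y$ and the flow times are changed slightly. Cover $N$ by finitely many of the resulting neighbourhoods, and round all the times to integer multiples of $\tau$. This proves the first assertion for every small $\tau$. The second follows because the third family is closed under inversion.

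The upper bound imposed on $\rho$ is locally uniform in $t$, and the one imposed on $\tau$ is locally uniform in $\rho$. So both numbers can be chosen as continuous functions of $t$.
\end{proof}

\section{Skew products and perturbations}\label{sec pert}

\subsection{Persistence of laminations and of basic sets}
We recall two classical results. The lamination of $\Gamma$ by the sets $\{x\}\times N$ is normally hyperbolic by (b). It is plaque expansive because $f_1|_\La$ is expansive. So \cite[\S\S6--7]{HPS} gives the following.

\begin{theorem}[Hirsch--Pugh--Shub]\label{hps}
For $G$ in a $C^1$ neighbourhood of $F$, the set $\Delta_G$ is compact and partially hyperbolic, and the following hold.
\begin{enumerate}
\item There is a homeomorphism $h_G:\La\times N\to\Delta_G$ that preserves the $N$-coordinate and depends continuously on $G$, with $h_F=\id$. The fibre $N_x=h_G(\{x\}\times N)$ consists of the points whose $j$-th iterate is close to $\{f_1^jx\}\times N$ for every $j\in\ZZ$. It is a $C^1$ submanifold, $C^1$ close to $\{x\}\times N$, and $G(N_x)=N_{f_1x}$.
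\item The local strong unstable manifolds of the points of $N_x$ fill a $C^1$ submanifold $W^{cu}_{loc}(x)$, tangent to $E^c\oplus E^u$ along $N_x$. If $z\in N_x$ and $x'\in\La\cap W^u(x)$, then $W^{uu}(z)$ meets $N_{x'}$ exactly once. The resulting \emph{holonomy} $N_x\to N_{x'}$ is a homeomorphism. It is jointly continuous in $(G,x,x',z)$ as long as the distance from $x$ to $x'$ inside $W^u(x)$ stays bounded. The same holds for stable manifolds.
\end{enumerate}
\end{theorem}

For a basic set $K$ we write $W^s(K)=\bigcup_{a\in K}W^s(a)$. Transversality to $W^s(K)$ at a point refers to the leaf through that point. For the next statement see \cite[Chapters 6 and 18]{KH}.

\begin{theorem}\label{basic}
Let $K$ be a mixing basic set of a $C^1$ diffeomorphism, and let $P\in K$ be a fixed point. The following statements and their time reversals hold.
\begin{enumerate}
\item $K$ has arbitrarily small open neighbourhoods $\cW$ with this property. For every $C^1$ close map, the maximal invariant set of $\cW$ is a mixing basic set containing the continuation of $P$, and its stable set contains every forward orbit that stays in $\cW$.
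\item A submanifold that meets $W^s(K)$ transversally at $z$ meets $W^s(P)$ transversally at points arbitrarily close to $z$.
\item Suppose that submanifolds $D_1$ and $D_2$ meet $W^s(P)$ and $W^u(P)$ transversally, at $z_1$ and $z_2$ respectively. Then for every large $j$ an orbit segment of length $j$ goes from $D_1$ to $D_2$.
\end{enumerate}
The forward orbits in {\rm(2)} can be taken in any open set containing $K$ and the forward orbit of $z$. The segments in {\rm(3)} can be taken in any open set containing $P$, the forward orbit of $z_1$ and the backward orbit of $z_2$.
\end{theorem}

Item (2) comes from the density of $K\cap W^s(P)$ in $K$ and the continuity of local stable manifolds. Item (3) is the inclination lemma.

\subsection{A horseshoe and the choice of $\delta$}
Fix a periodic point $p\in\La$. By (a), the set $\La\cap W^s(p)\cap W^u(p)$ is dense in $\La$ and meets infinitely many orbits. With $d=d(k)$ as in Proposition \ref{ifs}, choose in this set non-periodic points $w_1,\dots,w_d$ on distinct orbits, and put $w_0=p$. Fix a small $\eps>0$ such that each $w_i$, $i\ge1$, is at distance more than $4\eps$ from every other point of these $d+1$ orbits.

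Let $\sigma$ be the shift on $\Sigma=\{0,\dots,d\}^\ZZ$, and let $n$ be an even multiple of the period of $p$. To $\xi\in\Sigma$ associate the pseudo-orbit whose term at time $nj+l$ is $f_1^l(w_{\xi_j})$, for $-n/2\le l<n/2$. Its jumps tend to zero as $n\to\infty$. Hence there is $n_0$ such that, for every multiple $n$ of $n_0$, it is $\eps$-shadowed by the orbit of a unique point $x_\xi\in\La$. The map $\xi\mapsto x_\xi$ is an embedding, it sends the zero sequence to $p$, and $f_1^n(x_\xi)=x_{\sigma\xi}$. If $\xi_j=\xi'_j$ for all $j<0$, then $x_{\xi'}$ lies in $W^u(x_\xi)$, at a uniformly bounded distance from $x_\xi$. The same holds for $W^s$ when $\xi_j=\xi'_j$ for all $j\ge0$.

Define $\delta$ by $(1-\delta)^{-n_0}=2$. It depends only on $f_1$, $\La$ and $k$. Let $q$ be a $\delta$-weak point of $f_2$, of period $m$, and put
\[
n=mn_0,\qquad T=f_2^n,\qquad P=(p,q).
\]
The spaces $E^u_q$ and $E^s_q$ are Lagrangian. An orthonormal basis of $E^u_q$ and the $\omega$-dual basis of $E^s_q$ give Darboux coordinates in which \eqref{weak} holds. From now on $H_i$, $a_i$, $\phi_i$, $g_i$ and $B$ are given by Proposition \ref{ifs}.

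\subsection{The perturbations}
For $1\le i\le d$, let $b_i:M\to[0,1]$ be a smooth function equal to $1$ on the $\eps$-ball around $w_i$ and supported in the $2\eps$-ball. Only countably many points of $\La$ are homoclinic to the orbit of $p$. Choose $c\in(0,1)$ that is not a value of any $b_i$ at these points. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For small $t>0$ put $F_t=F\circ\Psi_t$, where $\Psi_t$ is the time one map of the Hamiltonian
\[
(x,y)\longmapsto\sum_{i=1}^d\chi\bigl(|\log t|\,(b_i(x)-c)\bigr)\,a_i(t)H_i(y).
\]
This function is supported in a fixed compact set, and its $C^l$ norm is $O(t|\log t|^l)$ for each $l$. So, with $F_0=F$, we have a continuous arc in $\Diff^r_\omega(M\times N)$.

Call $x\in M$ \emph{flat} if $|b_i(x)-c|>1/|\log t|$ for all $i$. The \emph{label} of a flat point is the index $i$ with $b_i(x)>c$, or $0$ if there is none. The flat points form an open set on which the label is locally constant, and
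\begin{equation}\label{flat}
F_t=f_1\times(f_2\circ\phi_i)\quad\text{near $\{x\}\times N$, if $x$ is flat with label $i$.}
\end{equation}
A given orbit in $\La$ homoclinic to that of $p$ visits the supports of the $b_i$ finitely often. By the choice of $c$, it is flat for all small $t$.

The orbit of every $x_\xi$ is flat, with label $\xi_j$ at time $nj$ and label $0$ at all other times. Therefore $P$ is periodic for $F_t$, and
\begin{equation}\label{skew}
h_{F_t}(x_\xi,y)=(x_\xi,y),\qquad F_t^n(x_\xi,y)=(x_{\sigma\xi},g_{\xi_0}(y)).
\end{equation}

\section{Parametric version of Theorem \ref{A}}\label{sec par}

\begin{theorem}\label{par}
The following hold for every small $t>0$.
\begin{enumerate}
\item $F_t$ has a neighbourhood $\cV_t$ in $\Diff^1_\omega(M\times N)$ such that $\Delta_G$ is strictly topologically mixing for all $G\in\cV_t$.
\item If $w\in\La\cap W^s(p)\cap W^u(p)$ has a flat orbit, then every point of $\{w\}\times N$ is a limit of internal transverse homoclinic points of $P$ for $F_t$.
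\end{enumerate}
\end{theorem}

Throughout the proof, $G$ is close to $F$ and $\Phi=G^n$. The set $K=\La\times\{q\}$ is a mixing basic set of $F^n$. Fix a small neighbourhood $\cW$ of $K$ as in Theorem \ref{basic}(1), and let $K_G\subset\Delta_G$ be the continuation of $K$ for $\Phi$. We take $t$ so small that $\La\times\overline B\subset\cW$. Items (2) and (3) of Theorem \ref{basic} will always be applied inside the open set $\bigcap_{0\le l<n}G^{-l}(V\times N)$, whose maximal $\Phi$-invariant set is $\Delta_G$.

\subsection{Two open conditions}
Identify $\Sigma\times N$ with a subset of $\Delta_G$ by the map $(\xi,y)\mapsto h_G(x_\xi,y)$. In particular, $N$ is identified with the $\Phi$-invariant fibre $N_p$.

For $z=(\xi,y)$, let $\cF^u(z)$ be the set of points of $W^{uu}(z)$ lying over sequences that agree with $\xi$ for $j<0$. Let $\cF^s(z)$ be the set of points of $W^{ss}(z)$ lying over sequences that agree with $\xi$ for $j\ge0$. By Theorem \ref{hps}, these are two partitions of $\Sigma\times N$ into compact sets that vary continuously with $z$ and $G$. For $j\ge0$ we have
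\begin{equation}\label{nest}
\Phi^{-j}\cF^u(\Phi^jz)\subset\cF^u(z),
\end{equation}
and the diameter of the left side tends to zero as $j\to\infty$.

For $0\le i\le d$, define a homeomorphism $\hat g_i$ of $N_p$ as follows. Starting from $y\in N_p$, move inside $\cF^u(y)$ to the sequence with $i$ in position $0$ and zeros elsewhere. Apply $\Phi$, and return to $N_p$ along $\cF^s$. Thus $\hat g_0=\Phi|_{N_p}$, and
\begin{equation}\label{scat}
\Phi(\cF^u(y))\cap\cF^s(\hat g_iy)\ne\varnothing.
\end{equation}

\begin{lemma}\label{open}
Every $G$ in some $C^1$ neighbourhood $\cV_t$ of $F_t$ has the following covering and transport properties.
\begin{itemize}
\item[(C)] If $z\in\Sigma\times\overline B$, then $\cF^u(z)\subset\cW$, and $\Phi(\cF^u(z))$ meets $\Sigma\times B$.
\item[(T)] Each point of $N_p$ is sent into $B$ by a word in $\hat g_0^{-1},\hat g_1,\dots,\hat g_d$.
\end{itemize}
Both also hold with $\Phi^{-1},\cF^s,\hat g_i^{-1}$ in place of $\Phi,\cF^u,\hat g_i$.
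\end{lemma}

\begin{proof}
First let $G=F_t$. Suppose that $\xi$ and $\xi'$ agree for $j<0$. By \eqref{skew}, the backward orbits of $(x_\xi,y)$ and $(x_{\xi'},y)$ have the same $N$-coordinates, so they approach each other at the strong rate. Hence the $N$-coordinate is constant on each set $\cF^u(z)$, and likewise on each $\cF^s(z)$. In particular $\hat g_i=g_i$. Now (C), (T) and their reversals follow from items (1) and (3) of Proposition \ref{ifs}, since $\phi_i=g_0^{-1}g_i$.

Property (C) persists because $\Sigma\times\overline B$ is compact and the holonomies are jointly continuous. Property (T) persists because finitely many words suffice, by compactness of $N$, and the maps $\hat g_i^{\pm1}$ depend continuously on $G$.
\end{proof}

Fix a symplectic $G\in\cV_t$. The next two lemmas have time reversals, with the same proofs.

\subsection{The blender}
\begin{lemma}\label{blender}
If $z\in\Sigma\times B$, then $\cF^u(z)$ meets $W^s(K_G)$.
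\end{lemma}

\begin{proof}
Put $z_0=z$, and use (C) to choose successively $z_{j+1}\in\Phi(\cF^u(z_j))\cap(\Sigma\times B)$. By \eqref{nest}, the compact sets $\Phi^{-j}\cF^u(z_j)$ decrease. A point of their intersection has its $j$-th iterate in $\cF^u(z_j)\subset\cW$ for all $j\ge0$. So it belongs to $W^s(K_G)$.
\end{proof}

\subsection{Recurrence in one fibre}
The restriction of $\omega$ to $N_p$ is non-degenerate, since $N_p$ is $C^1$ close to $\{p\}\times N$. So $\hat g_0$ preserves a finite measure of full support. By Poincar\'e's theorem, the points that are both forward and backward recurrent for $\hat g_0$ form a dense $G_\delta$ subset of $N_p$. Let $R$ be the intersection of the images of this set under the countable group generated by the $\hat g_i$. Then $R$ is residual and invariant under that group.

\begin{lemma}\label{rec}
If $y\in R$, then $\Phi^j(\cF^u(y))$ meets $\Sigma\times B$ for some $j\ge0$.
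\end{lemma}

\begin{proof}
Let $\Omega$ be the set of points of $\Sigma\times N$ with this property. It is open in $\Sigma\times N$ and contains $\Sigma\times B$. By \eqref{nest}, a point $z$ lies in $\Omega$ as soon as the forward orbit of some point of $\cF^u(z)$ enters $\Omega$.

Let $y\in R$, let $y^*$ be one of the points $\hat g_0^{-1}y,\hat g_1y,\dots,\hat g_dy$, and suppose that $y^*\in\Omega$. Some point of $\cF^u(y)$ has the same forward limit set as $y^*$. This point is $y$ itself in the first case, and it is given by \eqref{scat} in the others. As $y^*$ is recurrent, the forward orbit of this point accumulates on $y^*$, and so enters $\Omega$. Thus $y\in\Omega$. Induction on the length of the word in (T) now gives $R\subset\Omega$.
\end{proof}

\subsection{Topological mixing}
\begin{proof}[Proof of Theorem \ref{par}(1)]
We first show that $Z=W^s(K_G)\cap\Delta_G$ is dense in $\Delta_G$. Let $y\in R$ and $j\ge0$. Then $\Phi^jy\in R$, so $\cF^u(\Phi^jy)$ meets $Z$ by Lemmas \ref{rec} and \ref{blender} and by \eqref{nest}. Applying $\Phi^{-j}$ and letting $j\to\infty$, we get $y\in\overline Z$. Hence $N_p\subset\overline Z$.

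The set $Z$ is invariant under $\Phi$ and under stable holonomies. So is $\overline Z$, by the continuity of holonomies and the local product structure of $\La$. Thus $\overline Z$ contains $N_x$ for every $x$ in the dense subset $\La\cap W^s(p)$ of $\La$, and $\overline Z=\Delta_G$. In the same way, $W^u(K_G)\cap\Delta_G$ is dense in $\Delta_G$.

Now let $U_1,U_2$ be open sets meeting $\Delta_G$. Choose $z_1\in U_1\cap Z$, say $z_1\in N_x$. Let $D_1\subset U_1$ be a neighbourhood of $z_1$ in $W^{cu}_{loc}(x)$, so small that its backward iterates stay in $V\times N$. It is transverse to $W^s(K_G)$ at $z_1$, since the leaf through $z_1$ contains $W^{ss}(z_1)$. Symmetrically, there is a submanifold $D_2\subset U_2$ that meets $W^u(K_G)$ transversally at an internal point, and whose forward iterates stay in $V\times N$.

By items (2) and (3) of Theorem \ref{basic}, for every large $j$ a $G$-orbit segment of length $nj$ goes from $D_1$ to $D_2$ inside $V\times N$. Its full orbit is internal, by the choice of $D_1$ and $D_2$. So $G^n|_{\Delta_G}$ is topologically mixing. Applying this to the pairs $G^l(U_1),U_2$, for $0\le l<n$, shows that $G|_{\Delta_G}$ is too.
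\end{proof}

\subsection{Transverse homoclinic points}
\begin{proof}[Proof of Theorem \ref{par}(2)]
Here $G=F_t$. In this case Lemma \ref{rec} and its reversal say that each point of $R$ is sent into $B$ by a word in the $g_i$, and also by a word in the $g_i^{-1}$.

Only finitely many labels along the orbit of $w$ are non-zero. So there are diffeomorphisms $y\mapsto y^\pm$ of $N$ such that the $N$-coordinate of $\Phi^{\pm j}(w,y)$ is $T^{\pm j}y^\pm$ for all large $j$. It is enough to treat the points $(w,y)$ with $y^+,y^-\in R$, since they are dense in $\{w\}\times N$. Fix such a $y$.

Let $J$ be large, and let $\xi\in\Sigma$ vanish for $-2J\le j<2J$. Consider the pseudo-orbit of $f_1$ that follows $w$ at the times in $[-nJ,nJ]$ and follows $x_\xi$ at all other times. It lies in a fixed compact set of flat points, and its two jumps tend to zero as $J\to\infty$, uniformly in $\xi$. It is therefore shadowed by a flat orbit in $\La$ with the same labels, whose initial point $x$ tends to $w$ as $J\to\infty$.

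Put $z=(x,y)$. This point is internal. By \eqref{flat}, the $N$-coordinate of $\Phi^{\pm2J}z$ is $T^{\pm2J}y^\pm\in R$, whatever the choice of $\xi$. Beyond these two times the $N$-coordinate is moved by the maps $g_{\xi_j}^{\pm1}$, which we are free to choose.

We first choose the symbols with $j<-2J$. We make the backward orbit of $T^{-2J}y^-$ reach $B$, and then stay in $B$ by Proposition \ref{ifs}(1). Let $L\subset T_yN$ be the space of vectors whose backward iterates under the fibre maps tend to zero. It is isotropic, because these maps are symplectic. It does not depend on the symbols with $j\ge2J$.

We then choose the symbols with $j\ge2J$. We bring $T^{2J}y^+$ into $B$, and continue with the sequence that Proposition \ref{ifs}(2) provides for the image of $L$.

In both directions, the $\Phi$-orbit of $z$ eventually stays in $\La\times B\subset\cW$. Thus $z\in W^s(K_G)\cap W^u(K_G)$. Let $v$ be tangent to both leaves at $z$, so that its iterates tend to zero in both directions. By \eqref{flat}, the derivative along the orbit of $z$ is block diagonal. The $M$-component of $v$ vanishes because $\La$ is hyperbolic. Its $N$-component lies in $L$ and has a bounded forward orbit, so it vanishes too. The two leaves have complementary dimensions, so they are transverse at $z$. Applying Theorem \ref{basic}(2) and then its reversal, we find internal transverse homoclinic points of $P$ arbitrarily close to $z$.
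\end{proof}

\section{Proof of main theorems}\label{sec main}

\subsection{Proof of Theorem \ref{A}}
Let Theorem \ref{par} hold for $0<t\le t_0$. Let $\eta(t)$ be the Hausdorff distance between $\La$ and the set of points of $\La\cap W^s(p)\cap W^u(p)$ with a flat orbit. Homoclinic points are dense in $\La$, and each has a flat orbit for small $t$. Hence $\eta(t)\to0$ as $t\to0$.

By Theorem \ref{par}(2), there are finitely many internal transverse homoclinic points of $P$ for $F_t$ whose open $(\eta(t)+t)$-balls cover $\Gamma$. Such points persist under perturbation and remain internal. Also $F_t\ne F$. So we can choose a connected open neighbourhood $\cU_t\subset\cV_t$ of $F_t$ in $\Diff^r_\omega(M\times N)$ such that, for all $G\in\cU_t$,
\begin{itemize}
\item[(i)] every point of $\Gamma$ is within $\eta(t)+t$ of $\Gamma'_G$;
\item[(ii)] $d_{C^0}(G,F)>\frac12d_{C^0}(F_t,F)$.
\end{itemize}
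Put $\cU=\bigcup_{0<t\le t_0}\cU_t$. This set is open. It is connected and has $F$ in its closure, because $t\mapsto F_t$ is continuous on $[0,t_0]$. This proves (1).

For every $G\in\cU$, the set $\Delta_G$ is partially hyperbolic and strictly topologically mixing. So each of its subsets is topologically mixing. This applies to $\Gamma_G$. It also applies, for $G'$ near $G$, to the sets $h_{G'}h_G^{-1}(\Gamma_G)\subset\Delta_{G'}$, which depend continuously on $G'$. This proves (2.1).

Finally, let $G_j\in\cU_{t_j}$ tend to $F$. The function $t\mapsto d_{C^0}(F_t,F)$ is continuous and positive on $(0,t_0]$, so (ii) forces $t_j\to0$. We have $\Gamma'_{G_j}\subset\Gamma_{G_j}\subset\Delta_{G_j}$, and $\Delta_{G_j}\to\Gamma$ by Theorem \ref{hps}. By (i), all three sets converge to $\Gamma$. This proves (2.2).\qed

\subsection{Proof of Theorem \ref{B}}
Only the strict mixing of $\Gamma'_G$ remains to be proved. We use the standard argument on the period of a homoclinic class (compare \cite{AC}).

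Since $\La$ is mixing, there is a point $w\in\La\cap W^u(p)\cap W^s(f_1^{-1}p)$. After reducing $t_0$, its orbit is flat. Repeat the proof of Theorem \ref{par}(2), following $w$ for one more step, so that the future part of $x_\xi$ is delayed by one unit of time. This gives an internal point $z_*$ at which $W^u(P)$ and $W^s(F_t^{-1}P)$ meet transversally. Choose $\cU_t$ so small that $z_*$ persists.

Let $z_1,z_2$ be internal transverse homoclinic points for some $G\in\cU_t$. The orbits of $P_G$, $z_*$, $z_1$ and $z_2$ form a compact hyperbolic set in $V\times N$. Consider the pseudo-orbits that follow the orbit of $z_1$, then that of $z_*$ a number $l\in\{0,\dots,n-1\}$ of times, and then that of $z_2$, with long waits near the orbit of $P_G$ in between. Each passage along $z_*$ shifts the phase on this periodic orbit by one. So the time from $z_1$ to $z_2$ can be any large integer. The shadowing orbits are internal transverse homoclinic orbits, and they pass as close as we wish to $z_1$ and to $z_2$. Thus $G|_{\Gamma'_G}$ is topologically mixing.\qed

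\section{Some remarks and open problems}\label{sec rem}

\subsection{The role of the hypotheses}
The weakness of $q$ is used only in \eqref{weak}, where it lets us fix the number of translations before the horseshoe is chosen. The assumption that $G$ is symplectic is used only to find dense recurrent points in $N_p$. So Theorem \ref{par}(1) holds for every diffeomorphism $C^1$ close to $F_t$ whose recurrent points are dense in that one fibre.

\subsection{The size of the homoclinic class}
Theorem \ref{A}, here as in \cite{NP}, asserts that $\Gamma_G$ is mixing in the sense of Definition \ref{def}. We have proved strict mixing for the two sets $\Gamma'_G$ and $\Delta_G$ that enclose $\Gamma_G$. We do not claim it for $\Gamma_G$ itself, as the parametric statement \cite[Theorem 4.1]{NP} does, and we do not treat the non-compact fibres allowed there. Strict mixing of $\Gamma_G$ would follow from a positive answer to the next question.

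\begin{problem}
Can $\cU$ be chosen so that $\Gamma'_G=\Delta_G$ for every $G\in\cU$?
\end{problem}

The difficulty is transversality. Our use of shears relies on the space $L$ being independent of the future symbols. This holds along flat orbits of $F_t$, but it need not hold for a general $G$.

\end{document}
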